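\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Exact differential forms and deformations of Artin-Schreier covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang proved that a branch point of an Artin-Schreier cover can be split, over $k[[t]]$, into branch points of conductors $h_1,\ldots,h_r$ exactly when there is a Hurwitz tree of type $\{h_1,\ldots,h_r\}$. We give a short and elementary proof, without refined Swan conductors, semistable models or formal patching. We show that both conditions are equivalent to a third one: a single form $dx/\prod_i(x-c_i)^{h_i}$, with distinct $c_i\in k$, is exact. As a consequence, every type of deformation that occurs is realized by an explicit equidistant one.
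\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $p>0$, and put $R=k[[t]]$ and $K=k((t))$. Braces denote multisets, and a bar denotes reduction modulo $t$. An \emph{Artin-Schreier cover} is a $\mathbb{Z}/p$-Galois cover of the projective line by a smooth, projective, geometrically connected curve. In a family of such covers, branch points can collide while the curves stay smooth. These collisions govern how the strata of the moduli space of Pries and Zhu \cite{PZ} fit together. Dang constructed several of them explicitly in \cite{Dconn}, and then characterized all of them as follows.

\begin{theorem}[{\cite[Theorem 1.2]{Dang}}]
\label{thmdang}
Let $d,d_1,\ldots,d_r$ be positive integers prime to $p$. Put $h=d+1$ and $h_i=d_i+1$, and assume that $h=\sum_i h_i$. Let $b\in\mathbb{P}^1(k)$. The following are equivalent.
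\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a $\mathbb{Z}/p$-Galois cover of $\mathbb{P}^1_R$ both of whose fibers are Artin-Schreier covers, the special fiber being branched only at $b$, with jump $d$, and the generic fiber at $r$ points specializing to $b$, with jumps $d_1,\ldots,d_r$.
\item There is a Hurwitz tree of type $\{h_1,\ldots,h_r\}$.
\end{enumerate}
\end{theorem}

A Hurwitz tree is a tree of projective lines carrying compatible differential forms (Definition \ref{deftree}). The notion comes from the lifting problem in mixed characteristic, where it was introduced by Henrio \cite{Hen} and developed by Bouw and Wewers \cite{BW}. The proof in \cite{Dang}, which is the only earlier proof of Theorem \ref{thmdang} that we know, follows their method. It obtains a tree from a cover by means of a semistable model, Kato's refined Swan conductors and a vanishing cycle formula. It obtains a cover from a tree by patching covers of discs and annuli, using Sa\"idi's classification of covers of a boundary \cite{Sai}. A local-global principle then leads from the disc to the projective line.

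We avoid these tools by proving a stronger statement. A differential form is called \emph{exact} if it is the differential of a rational function.

\begin{theorem}
\label{thmmain}
Each of the conditions \textup{(a)} and \textup{(b)} of Theorem \ref{thmdang} is equivalent to the following.
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item There are distinct $c_1,\ldots,c_r\in k$ such that $dx/\prod_{i=1}^r(x-c_i)^{h_i}$ is exact.
\end{enumerate}
\end{theorem}

Thus covers never have to be compared with trees. A form as in (c) is itself a tree with one component, and rescaling a primitive of it gives the equation of a cover. Both converses come from one statement on critical points of polynomials (Proposition \ref{propkey}), which is proved with the Chinese remainder theorem. The other ingredients are Artin-Schreier theory, Hensel's lemma, the Nullstellensatz and the constancy of the arithmetic genus in flat families.

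Several ideas used here have earlier sources. Condition (c) appears in \cite[\S 5.6]{Dang} as the criterion for \emph{equidistant} deformations, those whose branch points are at equal distances from each other; the general criterion there involves a chain of such forms. We have not found in the literature the fact that one form always suffices. The translation of (c) into polynomial equations is in \cite[\S 6.1]{Dang}. The equations of \S\ref{secconstruction} generalize examples in \cite{Dconn}, and their smoothness is checked by the usual comparison of genera (cf.\ \cite[Lemma IV.2.3]{SOS}, \cite[I, 3.4]{GM}). The proof of Proposition \ref{propkey} is the standard argument for the versality of an unfolding, applied at several points at once. At one point it gives a formal version of Levinson's polynomial normal form \cite{Lev}. Hippold \cite{Hip} proves a related local-global principle for first order deformations of exact forms, and uses it to show that their moduli are smooth. None of these results is assumed below.

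\begin{remark}
Dang also realizes each individual Hurwitz tree, with its depths and thicknesses, by a cover of a disc \cite[Theorem 5.1]{Dang}. Our proof of Theorem \ref{thmdang} bypasses that statement and does not reprove it.
\end{remark}

\subsection{Structure}
Section \ref{secAS} recalls what we need about Artin-Schreier covers. In \S\ref{secexact} we prove the statement on polynomials and deduce that (a) implies (c). Section \ref{sectree} shows that (b) and (c) are equivalent. In \S\ref{secconstruction} we write down the cover attached to an exact form, which finishes the proof. Two consequences are given in \S\ref{secapplications}.

\section{Artin-Schreier covers}
\label{secAS}

\subsection{Artin-Schreier theory}
We use the following classical facts; see \cite[III, \S 4]{Mil} and \cite[\S 3.7]{Sti}.
\begin{itemize}
\item The \'etale $\mathbb{Z}/p$-torsors over an affine $\mathbb{F}_p$-scheme $\spec B$ are given by the equations $y^p-y=F$ with $F\in B$. Changing $F$ by $g^p-g$, with $g\in B$, does not change the torsor.
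\item Let $L$ be a field of characteristic $p$. If $F\in L((z))$ has a pole of order $m$ prime to $p$, then $y^p-y=F$ is totally ramified, with ramification jump $m$. If $L$ is algebraically closed, any $F$ defining a nontrivial extension acquires such a pole after a change by some $g^p-g$.
\item The \emph{conductor} of a branch point is its jump plus one. An Artin-Schreier cover whose conductors have sum $h$ has genus $(p-1)(h-2)/2$.
\end{itemize}

\begin{lemma}
\label{lempole}
Suppose $L$ is algebraically closed, and $F\in L((z))$ has a pole of order $n$ and defines an extension with jump $m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Either $n=m$ or $p$ divides $n$.
\item If $n\le pm$, then the pole order of $F'$ is at most $m+1$. If $n<pm$, it is exactly $m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=F_0+g^p-g$, where $F_0$ has pole order $m$, and let $\nu\ge0$ be the pole order of $g$. Since $p\nmid m$, we have $n=\max(m,p\nu)$, which gives (i). For (ii), note that $F'=F_0'-g'$, where $F_0'$ has pole order $m+1$ and $g'$ has pole order at most $\nu+1$.
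\end{proof}

\subsection{Deformations}
From now on we choose the coordinate $x$ so that $b=0$. We call a cover $\mathcal{Y}\to\mathbb{P}^1_R$ as in Theorem \ref{thmdang}(a) a \emph{deformation of type} $\{h_1,\ldots,h_r\}$. As usual, the morphism is finite, $\mathcal{Y}$ is flat over $R$, and $\mathbb{P}^1_R$ is the quotient of $\mathcal{Y}$ by $\mathbb{Z}/p$. The generic branch points are counted over an algebraic closure of $K$; in the covers that we construct they are $K$-rational. The integral closure of $R$ in a finite extension of $K$ is again a power series ring over $k$. So, when a deformation is given, we may enlarge $R$ in this way and keep the notation.

\section{Exact differential forms and degeneration}
\label{secexact}

\subsection{Exact types}

\begin{definition}
Let $E=\{h_1,\ldots,h_r\}$ be a nonempty multiset of positive integers with sum $h$.
\begin{enumerate}[label=(\roman*)]
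\item We say that $E$ is \emph{exact} if it satisfies condition (c) of Theorem \ref{thmmain}.
\item A \emph{splitting series} for $E$ is a series $G\in R[[x]]$, together with distinct $a_1,\ldots,a_r\in tR$, such that $\overline{G}{}'$ vanishes at $0$ to order exactly $(p-1)h$, and $(x-a_i)^{(p-1)h_i}$ divides $G'$ in $R[[x]]$ for every $i$.
\end{enumerate}
\end{definition}

All derivatives are taken with respect to $x$. Since $R[[x]]=R[[x-a]]$ for $a\in tR$, divisibility by a power of $x-a$ can be read off from the expansion at $a$.

Over a field $L$ of characteristic $p$, a derivative in $L((x))$ contains no monomial $x^n$ with $n\equiv-1\pmod p$. Conversely, a polynomial without such monomials can be integrated term by term. So a polynomial with a rational primitive has a polynomial one. Moreover, multiplication by a nonzero $p$-th power does not affect exactness. Hence, for nonzero $q\in L[x]$,
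\begin{equation}
\label{eqnexact}
dx/q \text{ is exact}\iff q^{p-1}\text{ is the derivative of a polynomial}.
\end{equation}
For example, $\{h\}$ is exact whenever $h\not\equiv1\pmod p$.

\begin{lemma}
\label{lemexact}
Let $E=\{h_1,\ldots,h_r\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\prod_i(x-\xi_i)^{(p-1)h_i}$ is the derivative of a polynomial for some distinct $\xi_i\in K$, then $E$ is exact.
\item If $E$ is exact, then it has a splitting series.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hypothesis is a system of polynomial equations over $\mathbb{F}_p$ in the $\xi_i$, together with the inequation $\prod_{i<j}(\xi_i-\xi_j)\ne0$. As it has a solution in $K$, the Nullstellensatz gives a solution in $k$. Now apply \eqref{eqnexact}.

(ii) By \eqref{eqnexact}, there is $g\in k[x]$ of degree $N=(p-1)h+1$ with $g'=\prod_i(x-c_i)^{(p-1)h_i}$. Take $G=t^Ng(x/t)$ and $a_i=tc_i$.
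\end{proof}

\subsection{Splitting the critical points of a polynomial}

\begin{proposition}
\label{propkey}
Suppose $\{l_1,\ldots,l_s\}$ is exact, where $s\ge1$. For each $j$, let $E_j$ be a multiset with sum $l_j$ that has a splitting series $G_j$. Then $E=E_1\sqcup\cdots\sqcup E_s$ is exact.
\end{proposition}

\begin{proof}
Put $n_j=(p-1)l_j$ and $n=\sum_jn_j$. By \eqref{eqnexact}, there are $g\in k[x]$ and distinct $c_j\in k$ with
\[ g'=\prod_{j=1}^s(x-c_j)^{n_j}. \]
In particular $p\nmid n_j+1$. We will deform $g$ so that near $c_j$ it looks like $G_j$.

Let $\gamma_j$ be the part of degree at most $n_j$ of the Taylor expansion of $g$ at $c_j$. Then $\gamma_j'=0$, and $g-\gamma_j$ has order $n_j+1$ at $c_j$. Delete from $G_j$ all monomials in $x$ with exponent divisible by $p$. This does not change $G_j'$, and now $\overline{G}_j$ has order $n_j+1$ at $0$. Thus $g-\gamma_j=\alpha^{n_j+1}$ and $\overline{G}_j=\beta^{n_j+1}$ for uniformizers $\alpha$ of $k[[x-c_j]]$ and $\beta$ of $k[[x]]$. The uniformizer $w_j$ of $k[[x-c_j]]$ defined by $\beta(w_j)=\alpha$ satisfies
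\[ g=\gamma_j+\overline{G}_j(w_j). \]

We claim that there are $P\in R[x]$ lifting $g$, with $\deg(P-g)<n$, and $u_j\in R[[x-c_j]]$ lifting $w_j$, such that
\begin{equation}
\label{eqnlift}
P=\gamma_j+G_j(u_j)\quad\text{in }R[[x-c_j]],\qquad j=1,\ldots,s.
\end{equation}
The substitution makes sense because $u_j$ lies in the maximal ideal. Modulo $t$, take $P=g$ and $u_j=w_j$. Suppose we have reached $\gamma_j+G_j(u_j)-P=t^me_j$ for all $j$, with $m\ge1$ and $e_j\in R[[x-c_j]]$. By the Chinese remainder theorem, there is $e\in k[x]$ of degree less than $n$ with $e\equiv\overline{e}_j\pmod{(x-c_j)^{n_j}}$ for all $j$. Since $\overline{G}{}_j'(w_j)$ has order $n_j$, the quotient
\[ v_j=\frac{e-\overline{e}_j}{\overline{G}{}_j'(w_j)} \]
lies in $k[[x-c_j]]$. By Taylor's formula, $P+t^me$ and $u_j+t^mv_j$ satisfy \eqref{eqnlift} modulo $t^{m+1}$. Passing to the $t$-adic limit proves the claim.

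Differentiating \eqref{eqnlift} gives $P'=G_j'(u_j)\,u_j'$. Let $h_{ji}$ be the entries of $E_j$, and $a_{ji}\in tR$ the corresponding points of the splitting series. Since $w_j$ is a uniformizer, Hensel's lemma gives $\xi_{ji}\in c_j+tR$ with $u_j(\xi_{ji})=a_{ji}$. As $(u_j-a_{ji})^{(p-1)h_{ji}}$ divides $G_j'(u_j)$, the polynomial $P'$ vanishes at $\xi_{ji}$ to order at least $(p-1)h_{ji}$. The $\xi_{ji}$ are distinct: for different $j$ their reductions differ, and for the same $j$ their images under $u_j$ differ. Finally, $P'$ is monic of degree $n=\sum_{j,i}(p-1)h_{ji}$. Therefore
\[ P'=\prod_{j,i}(x-\xi_{ji})^{(p-1)h_{ji}}, \]
and $E$ is exact by Lemma \ref{lemexact}(i).
\end{proof}

\subsection{From a deformation to an exact form}
For the rest of the paper, $d$, $d_i$, $h$ and $h_i$ are as in Theorem \ref{thmdang}, and $E=\{h_1,\ldots,h_r\}$.

\begin{proposition}
\label{propdeftoexact}
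If there is a deformation of type $E$, then $E$ is exact.
\end{proposition}

\begin{proof}
Since $\{h\}$ is exact, we may assume $r\ge2$, and by Proposition \ref{propkey} with $s=1$ it suffices to find a splitting series for $E$.

Enlarge $R$ so that the generic branch points are $a_1,\ldots,a_r\in tR$. Over the affine scheme $\spec R[x,1/\prod_i(x-a_i)]$, the group acts freely on both fibers, so the cover is an \'etale torsor $y^p-y=F$. In particular, we can write
\[ F=\frac{A}{Q^p},\qquad A\in R[[x]],\qquad Q=\prod_{i=1}^r(x-a_i)^{m_i},\qquad m_i\ge d_i. \]

We first arrange that $m_i=d_i$ for all $i$. Suppose $m_i>d_i$. Enlarge $R$ so that $A(a_i)=c^p$ with $c\in R$, and replace $F$ by
\[ F-\Big(\frac{c}{Q}\Big)^p+\frac{c}{Q}=\frac{A-c^p+cQ^{p-1}}{Q^p}. \]
The new numerator lies in $R[[x]]$ and vanishes at $a_i$, so the pole order at $a_i$ is now less than $pm_i$. By Lemma \ref{lempole}(i), that order is $d_i$ or a multiple of $p$. In both cases it is at most $p(m_i-1)$. Hence we can cancel $(x-a_i)^p$, which lowers $m_i$ by one and leaves the other exponents unchanged. After finitely many steps, $m_i=d_i$ for all $i$.

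Now apply Lemma \ref{lempole}(ii) on each fiber. At $a_i$, the pole order of $F$ is at most $pd_i$, so that of $F'$ is at most $h_i$. At $0$, the pole order of $\overline{F}$ is at most $p\sum_id_i=p(d+1-r)<pd$, so that of $\overline{F}{}'$ is exactly $h$. Put $q=\prod_i(x-a_i)^{h_i}$ and $G=q^pF\in R[[x]]$. Then $G'=q^pF'$ vanishes at $a_i$ to order at least $(p-1)h_i$, and $\overline{G}{}'=x^{ph}\overline{F}{}'$ has order exactly $(p-1)h$. So $G$ is a splitting series for $E$.
\end{proof}

\section{Hurwitz trees}
\label{sectree}

\subsection{The definition}

\begin{definition}[{\cite[Definitions 4.1 and 4.2]{Dang}}]
\label{deftree}
Let $C$ be a semistable $k$-curve of genus $0$, stably marked by distinct smooth points $x_0,x_1,\ldots,x_r$. Its tree has a vertex $v$ for each component $C_v$ and an edge $e$ for each node $x_e$. It also has a root $v_0$, joined by an edge $e_0$ to the component that contains $x_{e_0}:=x_0$. Write $e^-$ for the end of $e$ nearer to the root, and $e^+$ for the other end.

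A \emph{Hurwitz tree of type} $\{h_1,\ldots,h_r\}$ consists of such a curve, a nonzero exact form $\omega_v$ on each component $C_v$, a rational \emph{depth} $\delta_v\ge0$ for each vertex, a rational \emph{thickness} $\epsilon_e>0$ for each edge, and a \emph{degeneration} $1/x^{d_0}$ at the root, with $p\nmid d_0$. With $d_e:=\ord_{x_e}\omega_{e^+}+1$, one requires:
\begin{enumerate}[label=(H\arabic*)]
\item $\delta_v>0$ for $v\ne v_0$;
\item\label{H2} all zeros and poles of $\omega_v$ are nodes or marked points of $C$;
\item\label{H3} $\ord_{x_e}\omega_{e^-}+\ord_{x_e}\omega_{e^+}=-2$ and $p\nmid d_e$, for $e\ne e_0$;
\item $d_{e_0}=d_0$;
\item\label{H5} $\delta_{e^+}=\delta_{e^-}+\epsilon_ed_e$ for every edge $e$;
\item\label{H6} if $i\ge1$ and $x_i\in C_v$, then $\omega_v$ has a pole of order $h_i$ at $x_i$.
\end{enumerate}
\end{definition}

\begin{remark}
In the trivial case $r=1$, stability has to be waived, and $C$ is a line with two marked points. Also, the formula for $d_e$ printed in condition \ref{H5} of \cite{Dang} has the opposite sign; ours is the sign used in Lemma 4.3 and in the examples of that paper. The choice does not affect which types occur, because \ref{H5} can be solved with either sign by taking $\delta_{v_0}$ large.
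\end{remark}

\subsection{Reduction to one component}

\begin{proposition}
\label{proptree}
There is a Hurwitz tree of type $E$ if and only if $E$ is exact.
\end{proposition}

\begin{proof}
``$\Leftarrow$'': Take $C=\mathbb{P}^1_k$, with $x_0=\infty$, $x_i=c_i$ and the exact form $dx/\prod_i(x-c_i)^{h_i}$. This form has order $h-2=d-1$ at $\infty$. All the axioms hold with $d_0=d$, thickness $1$, depth $0$ at the root and depth $d$ at the other vertex.

``$\Rightarrow$'': For $v\ne v_0$, let $E_v$ be the multiset of those $h_i$ for which $x_i$ lies on $C_v$ or on the component of a descendant of $v$. Let $l_v$ be its sum. Choose a coordinate $x$ on $C_v$ that puts the point leading to the root at $\infty$. We show, by induction towards the root, that $E_v$ is exact and that $\ord_\infty\omega_v=l_v-2$.

Let $c_1,\ldots,c_s$ be the nodes and marked points on $C_v$ other than $\infty$. Put $E_j=\{h_i\}$ if $c_j=x_i$, and $E_j=E_w$ if $c_j$ is the node leading to a child $w$ of $v$. In both cases $E_j$ is exact, and $\omega_v$ has a pole at $c_j$ whose order is the sum $l_j$ of $E_j$. In the first case this follows from $p\nmid d_i$ and \ref{H6}, and in the second from the induction hypothesis and \ref{H3}. By \ref{H2},
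\[ \omega_v=\frac{\lambda\,dx}{\prod_{j=1}^s(x-c_j)^{l_j}}\qquad\text{for some }\lambda\in k^\times. \]
So $\ord_\infty\omega_v=l_v-2$, and $\{l_1,\ldots,l_s\}$ is exact. Each $E_j$ has a splitting series by Lemma \ref{lemexact}(ii), so $E_v=E_1\sqcup\cdots\sqcup E_s$ is exact by Proposition \ref{propkey}. This completes the induction. For $v=e_0^+$ we have $E_v=E$.
\end{proof}

\section{Construction of \texorpdfstring{$\mathbb{Z}/p$}{Z/p}-covers from an exact form}
\label{secconstruction}

\subsection{The equation}
Suppose $dx/q$ is exact, where $q=\prod_i(x-c_i)^{h_i}$ and the $c_i\in k$ are distinct. Put $Q=\prod_i(x-c_i)^{d_i}$. Since $pd_i\ge h_i$, the quotient $Q^p/q$ is a monic polynomial of degree $p\deg Q-d-1$, and it is a derivative. Integrating $-d\cdot Q^p/q$ term by term gives a monic polynomial $A$. We obtain a function
\begin{equation}
\label{eqnf}
f=\frac{A}{Q^p},\qquad\text{with }A\in k[x]\text{ monic of degree }p\deg Q-d\quad\text{and}\quad f'=-\frac{d}{q}.
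\end{equation}

\begin{proposition}
\label{propconstruction}
For any $f$ as in \eqref{eqnf}, the normalization $\mathcal{Y}$ of $\mathbb{P}^1_R$ in the extension of $K(x)$ given by
\begin{equation}
\label{eqncover}
y^p-y=F,\qquad F=t^{-pd}f(x/t^p),
\end{equation}
is a deformation of type $E$. Its special fiber is $y^p-y=x^{-d}$, and its generic branch points are $t^pc_1,\ldots,t^pc_r$.
\end{proposition}

\begin{proof}
We begin with the generic fiber. The function $f$ vanishes at $\infty$. Write its partial fraction decomposition as $f=f_0+f_1^p$, where $f_0$ collects the terms with exponent prime to $p$. As $f_0'=-d/q$, the pole order of $f_0$ at $c_i$ is exactly $d_i$. As $f=A/Q^p$, that of $f_1$ is at most $d_i$. In the coordinate $z=x/t^p$, equation \eqref{eqncover} is equivalent to
\[ y^p-y=t^{-pd}f_0(z)+t^{-d}f_1(z). \]
The coefficient of $(z-c_i)^{-d_i}$ on the right is $\lambda t^{-pd}+\mu t^{-d}$ with $\lambda\in k^\times$ and $\mu\in k$, so it is not zero. Hence the cover is totally ramified with jump $d_i$ at $x=t^pc_i$, and \'etale elsewhere. The ramification points are regular and $K$-rational, hence smooth. So $\mathcal{Y}_K$ is an Artin-Schreier cover with the required branching, and its genus is $(p-1)(h-2)/2$.

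We turn to the special fiber. We have
\[ F=\frac{t^{p\deg A}A(x/t^p)}{\prod_i(x-t^pc_i)^{pd_i}}, \]
and the numerator lies in $R[x]$ and reduces to $x^{\deg A}$. Thus, over $\spec R[x,1/\prod_i(x-t^pc_i)]$, the scheme $\mathcal{Y}$ is the \'etale cover \eqref{eqncover}, and $\overline{F}=x^{-d}$. Every component of $\mathcal{Y}_k$ dominates $\mathbb{P}^1_k$, so the affine curve $y^p-y=x^{-d}$ is a dense open subscheme of $\mathcal{Y}_k$. Being a Cartier divisor on a normal scheme, $\mathcal{Y}_k$ has no embedded points. It is therefore an integral curve, of geometric genus $(p-1)(h-2)/2$. Since $\mathcal{Y}$ is flat and projective over $R$, the arithmetic genus of $\mathcal{Y}_k$ is the genus of $\mathcal{Y}_K$, which is the same number. Hence $\mathcal{Y}_k$ is smooth, and it is the Artin-Schreier cover $y^p-y=x^{-d}$.
\end{proof}

\subsection{Proof of Theorems \ref{thmdang} and \ref{thmmain}}
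Proposition \ref{propdeftoexact} shows that (a) implies (c), and Proposition \ref{propconstruction} shows the converse. By Proposition \ref{proptree}, (b) is equivalent to (c). \qed

\section{Applications}
\label{secapplications}

\subsection{Equidistant deformations}

\begin{corollary}
If there is a deformation of type $E$, then there is an equidistant one, given by an equation with coefficients in $k[t]$.
\end{corollary}

\begin{proof}
Apply Propositions \ref{propdeftoexact} and \ref{propconstruction}. The differences $t^pc_i-t^pc_j$, for $i\ne j$, all have valuation $p$.
\end{proof}

\begin{example}
Let $p=5$ and $E=\{4,3,5\}$. The deformation of this type in \cite[\S 2.5]{Dang} has branch points $0$, $t^{10}$ and $t^5$, and the curve of its Hurwitz tree has two components. The function
\[ f=\frac{x+2}{x^5(x-1)^2(x-2)^5},\qquad\text{for which}\qquad f'=\frac{-1}{x^4(x-1)^3(x-2)^5}, \]
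satisfies \eqref{eqnf} with $d=11$. It gives the following equidistant deformation of the same type:
\[ y^5-y=\frac{x+2t^5}{x^5(x-t^5)^2(x-2t^5)^5}. \]
\end{example}

\subsection{The local deformation problem}
The same arguments give the local form of Theorem \ref{thmdang}, which is stated in \cite[\S 2.4]{Dang}.

\begin{corollary}
Let $k[[z]]/k[[x]]$ be a $\mathbb{Z}/p$-extension with jump $d$. It deforms to a $\mathbb{Z}/p$-extension $R[[Z]]/R[[x]]$ whose generic fiber has $r$ branch points, with jumps $d_1,\ldots,d_r$, if and only if there is a Hurwitz tree of type $E$.
\end{corollary}

\begin{proof}
After enlarging $R$, such a deformation is an \'etale torsor over $R[[x]][1/\prod_i(x-a_i)]$, where the $a_i\in tR$ are its branch points. The proof of Proposition \ref{propdeftoexact} used only that $A\in R[[x]]$, so it shows that $E$ is exact. Conversely, suppose $E$ is exact. By extracting a $d$-th root, choose the uniformizer $x$ so that the given extension is $y^p-y=x^{-d}$. Completing the cover of Proposition \ref{propconstruction} above $x=t=0$ gives the required deformation. We conclude by Proposition \ref{proptree}.
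\end{proof}

\end{document}
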